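# Global weak solutions of matrix conservation laws and of curve flows on Adjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix Hopf equation and the Ferapontov flow on an Adjoint orbit are hyperbolic systems that have Lax pairs but in general are not diagonalizable. We solve their Cauchy problems for large measurable data. For every smooth function $h$ and every $n$, we construct a semigroup of entropy solutions of $\gamma_t=(h(\gamma))_x$ on all bounded measurable curves of Hermitian $n\times n$ matrices. For a residual class of initial curves, containing a uniform neighborhood of every continuous curve with uniformly separated eigenvalues, the entropy solution is unique, stable, and equal to the vanishing viscosity limit. For the corresponding class of curves on a principal isotropy orbit of a symmetric space, the Ferapontov flow has exactly one global weak solution. The proofs use the exponential type of the frame in the spectral parameter as a distance.

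*Keywords:* conservation laws, curve flows, symmetric spaces, loop groups.

*Mathematics Subject Classification:* 35L65, 37K10, 53C35.

## 1. Introduction

Systems of conservation laws
$$\gamma_t=(F(\gamma))_x \tag{1.1}$$
whose flux is equivariant under a compact group occur both in the theory of shock waves and in submanifold geometry. We start with three examples.

The first is the scalar law $\mu_t=(h(\mu))_x$, where $h:\mathbb R\to\mathbb R$ is smooth. Kruzhkov [K] proved that every bounded measurable initial function has a unique global entropy solution, and that this solution is the vanishing viscosity limit.

In the second, $\gamma$ takes values in the space $\mathcal H_n$ of Hermitian $n\times n$ matrices and $h$ acts by functional calculus:
$$\gamma_t=(h(\gamma))_x. \tag{1.2}$$
For $h(s)=s^2$ this is the matrix Hopf equation [F1]. Panov [P1, P2] developed the theory for symmetric $2\times2$ matrices. He proved existence and uniqueness in a class of strong entropy solutions, showed that entropy solutions need not be unique, and gave a condition on the data that ensures uniqueness and convergence of the viscosity method. For $n=2$, the eigenvectors solve a linear transport equation once the eigenvalues are known. For $n\ge3$ they interact non-linearly.

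The third example isolates this interaction. Let $K$ act on $\mathfrak p$ by the isotropy representation of a symmetric space, for instance an Adjoint representation. Let $M=K\cdot a$ be a principal orbit and $f$ a smooth invariant function on $\mathfrak p$. The *Ferapontov flow* is
$$\gamma_t=(\nabla f(\gamma))_x,\qquad \gamma(x,t)\in M. \tag{1.3}$$
Its smooth solutions correspond to solutions of the $n$-wave equation [F2]. Terng and Thorbergsson [TT] placed it in a completely integrable hierarchy of curve flows. They also proved that it is not diagonalizable if $M$ is irreducible of codimension at least two and its curvature distributions have distinct speeds.

General strictly hyperbolic systems are known to have global weak solutions for data of small total variation [G, BB]; see the survey [Br]. The theories for large measurable data rest on Riemann invariants, as for $2\times2$ systems [D1], Temple systems [BG] and rich linearly degenerate systems [PY], or on a reduction to transport equations. We know of none that applies to (1.2) with $n\geq3$ or to a non-diagonalizable flow (1.3). This leaves three questions:

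1. Do large measurable initial curves have global solutions?
2. When is the solution unique and stable?
3. Can the Lax pair do the work of the missing Riemann invariants?

The development map used in [TT] differentiates $\gamma$, but the Lax pair does not. A bounded weak solution of (1.2) or (1.3) has a Lipschitz *potential* $Y$ and a *frame* $E$, defined by
$$dY=\gamma\,dx+F(\gamma)\,dt,\qquad E^{-1}dE=\lambda\,dY .$$
The frame is entire of exponential type in $\lambda$, and we measure the distance between two frames by the type of their quotient. In this distance (1.2) has a comparison principle, like a scalar Hamilton–Jacobi equation.

We call a curve *unfolded* if its frame has the largest type allowed by its eigenvalues. The precise definition is in section 2. Unfolded curves form a residual set. They include every measurable curve that is uniformly close to a continuous curve of regular elements, with no restriction on its variation.

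Our results are the following.

(i) Every $\gamma_0\in L^\infty(\mathbb R,\mathcal H_n)$ has a canonical global entropy solution of (1.2). These solutions form a semigroup (Theorems 4.4 and 4.5).

(ii) If $h$ is convex, the canonical solution has the least potential among all bounded weak solutions, in the order of Hermitian matrices. It is given by a non-commutative Hopf–Lax formula (Theorem 4.6).

(iii) If $\gamma_0$ is unfolded, then (1.2) has only one entropy solution. It is stable in $L^1_{\rm loc}$ and is the vanishing viscosity limit (Theorem 5.3).

(iv) Every unfolded curve on $M$ has exactly one global weak solution of (1.3). The Ferapontov flow is a continuous one-parameter group on the unfolded curves (Theorem 5.4).

Examples 5.5 and 5.6 show that uniqueness in (iii) and (iv) can fail for curves that are not unfolded. For such curves we do not know whether the viscosity method always converges, or whether (1.3) always has a solution that stays on $M$.

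Several ingredients come from earlier work.

- The relation between entire matrix functions and measurable curves goes back to Potapov [Po]. For curves of rank one projections, our maximal type condition is that of the Brodskii–Kisilevskii unicellularity criterion [Bd]. Hambly and Lyons [HL] also use developments with a large parameter to recover length.
- Proposition 4.1 is an analogue of the loop group factorizations of soliton theory [TU]. It identifies our loop group with a space of norms of the kind studied in [GI].
- Proposition 2.5 is related to the geometry of diamonds in [KLP].
- We adapt the doubling of variables and the monotone schemes of [CL1, CL2, BS], and the splitting of entropies used in kinetic approximations [Bo].

In section 2 we study frames of measurable curves, and in section 3 we describe the entropies. Section 4 contains the existence theory, and section 5 treats uniqueness and stability.

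## 2. Frames of measurable curves

We treat two cases together. In the *matrix case*, $\mathfrak p=\mathcal H_n$, $\langle\xi,\zeta\rangle=\operatorname{tr}(\xi\zeta)$, $G=GL(n,\mathbb C)$ and $K=U(n)$. In the *orbit case*, $\mathfrak g=\mathfrak k+\mathfrak p$ is a Cartan decomposition of a real semisimple Lie algebra, and $\langle\,,\rangle$ is the Killing form. Here $K\subset G$ are the corresponding connected subgroups of the simply connected group with Lie algebra $\mathfrak g\otimes\mathbb C$.

Let $\mathfrak a\subset\mathfrak p$ be maximal abelian and $C\subset\mathfrak a$ a closed Weyl chamber. In the matrix case, $C$ consists of the diagonal matrices with $\mu_1\ge\dots\ge\mu_n$. The orbit of $\xi\in\mathfrak p$ meets $C$ in one point $\xi^+$, and
$$\langle\omega,\xi^+\rangle=\max_{k\in K}\langle k\cdot\omega,\xi\rangle\qquad(\omega\in C). \tag{2.1}$$
Let $\operatorname{gap}(\xi)$ be the least value of a positive root at $\xi^+$. It is positive exactly when $\xi$ is regular.

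Fix finitely many vectors $\omega_j$ generating the convex cone $C$, and representations $\rho_j$ of $G$, such that:

- $\rho_j(K)$ consists of unitary operators and $\rho_j(\mathfrak p)$ of Hermitian operators;
- the largest eigenvalue of $\rho_j(\xi)$ is $\sigma_j(\xi)=\langle\omega_j,\xi^+\rangle$;
- the remaining eigenvalues, counted with multiplicity, are at most $\sigma_j(\xi)-\operatorname{gap}(\xi)$.

In the matrix case take $\Lambda^1\mathbb C^n,\dots,\Lambda^n\mathbb C^n$ and $\det^{-1}$. In the orbit case take spherical representations with highest weights on the edges of $C$ ([H], Chapter V, Theorem 4.1).

The functions $\sigma_j$ are convex. Write $\xi\preceq\zeta$ if $\sigma_j(\xi)\le\sigma_j(\zeta)$ for all $j$. This implies $|\xi|^2\le\langle\xi^+,\zeta^+\rangle$, and so $|\xi|\le|\zeta|$. In the matrix case $\preceq$ is majorization, so every convex $K$-invariant function is non-decreasing for $\preceq$.

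Next we recall some facts about the Hardy spaces $H^2$ and $H^\infty$ of the half plane $\operatorname{Re}\lambda>0$ (cf. [dB], Theorems 9 and 10). For $\phi\ne0$ in either space, the *type*
$$\tau(\phi)=\limsup_{r\to+\infty}r^{-1}\log|\phi(r)| \tag{2.2}$$
is finite and non-positive. The function $e^{-\tau(\phi)\lambda}\phi$ lies in the same space and has the same norm. With $\tau(0)=-\infty$, we have
$$\tau(\phi\psi)=\tau(\phi)+\tau(\psi),\qquad \tau(\phi+\psi)\le\max(\tau(\phi),\tau(\psi)).$$
So $\tau$ extends, with these two properties, to the quotient field $\mathbb K$ of $H^\infty$, which contains $H^2$. Formula (2.2) remains valid on $e^{R\lambda}H^\infty$. The type of a matrix is the largest type of its entries.

Let $\mathcal L$ be the set of entire matrix functions $E$ of exponential type, of a given size, that are unitary on $i\mathbb R$ and satisfy $E(0)=I$. Since $E(\lambda)^{-1}=E(-\bar\lambda)^*$, this is a group. The map $E\mapsto E'(0)$ is a homomorphism to the additive group of Hermitian matrices.

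**2.1 Proposition.** *Let $E\in\mathcal L$.*

*(i) $\|E(\lambda)\|\le e^{\tau(E)\operatorname{Re}\lambda}$ for $\operatorname{Re}\lambda\ge0$. Hence $\tau(E)=\sup_{r>0}r^{-1}\log\|E(r)\|$, and $\tau$ is lower semicontinuous under pointwise convergence.*

*(ii) The largest eigenvalue of $E'(0)$ is at most $\tau(E)$.*

*(iii) Given finitely many $E_i\in\mathcal L$, there is one sequence $r\to\infty$ along which $r^{-1}\log\|E_i(r)\|\to\tau(E_i)$ for all $i$.*

PROOF. By the Phragmén–Lindelöf principle, $e^{-R\lambda}\langle Ev,w\rangle\in H^\infty$ for large $R$. Its norm is at most one if $v,w$ are unit vectors. This gives (i), and (ii) follows by letting $\lambda\downarrow0$.

For (iii), choose an entry of maximal type in each $E_i$, and a sequence realizing (2.2) for the product of these entries. Since $\tau$ is additive, the sequence realizes (2.2) for each factor. ∎

Let $\mathcal L_G$ be the group of smooth maps $E:\mathbb R\to G$ with $E(0)=e$ and $E'(0)\in\mathfrak p$ such that every $\rho_j(E)$ extends to an element of $\mathcal L$. In the matrix case $\mathcal L_G=\mathcal L$. Put $\tau_j(E)=\tau(\rho_j(E))$, so that $\tau_j(E\tilde E)\le\tau_j(E)+\tau_j(\tilde E)$.

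For a bounded measurable curve $\gamma$ in $\mathfrak p$, let $E_\gamma(x_0,x)\in\mathcal L_G$ solve
$$E^{-1}E_x=\lambda\gamma,\qquad E|_{x=x_0}=e.$$
Proposition 2.1(ii) and Gronwall's inequality give, for $x_0<x_1$,
$$\sigma_j\Big(\int_{x_0}^{x_1}\gamma\,dx\Big)\le\tau_j(E_\gamma(x_0,x_1))\le\int_{x_0}^{x_1}\sigma_j(\gamma)\,dx. \tag{2.3}$$
We call $\gamma$ *unfolded* if the second inequality is an equality for all $j$ and all $x_0<x_1$. By subadditivity, equality on an interval implies equality on its subintervals.

**2.2 Proposition.** *There is $\kappa>0$, depending only on the symmetric space, with the following property. If $\beta$ is a continuous curve of regular elements, $\gamma$ is bounded and measurable, and $|\gamma-\beta|\le\kappa\operatorname{gap}(\beta)$ almost everywhere, then $\gamma$ is unfolded. For $\mathcal H_n$ one may take $\kappa=1/(2\sqrt n)$.*

PROOF. Equality in (2.3) is automatic if $\dim\rho_j=1$. Choose $\kappa$ so that $\kappa\|\rho_j(\xi)\|<\frac12|\xi|$ for $\xi\neq0$ and all other $j$. Fix such a $j$, omit $\rho_j$ from the notation, and work on $[x_0,x_1+1]$. After approximating $\beta$, we may assume that it is smooth and that $\|\gamma-\beta\|\le\frac12\operatorname{gap}(\beta)-\epsilon$ for some $\epsilon>0$.

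Let $J(x)$ be $1$ on the top eigenline of $\beta(x)$ and $-1$ on its orthogonal complement. Let $V_x$ be the cone $\langle J(x)v,v\rangle\ge0$. On its boundary,
$$\operatorname{Re}\langle\gamma v,Jv\rangle\ge\big(\tfrac12\operatorname{gap}(\beta)-\|\gamma-\beta\|\big)|v|^2\ge\epsilon|v|^2. \tag{2.4}$$
The lower bound $\frac\epsilon2|v|^2$ holds in a uniform conical neighborhood of the boundary. So for large $r$, a solution of $v_x=r\gamma v$ that starts in $V_{x_0}$ stays in $V_x$. We take $v(x)=E_\gamma(x_0,x)(r)^*v_0$ with $0\neq v_0\in V_{x_0}$.

Fix a Lebesgue point $x$ of $\gamma$ at which (2.4) holds. The operators $e^{s\gamma(x)}$, $s\ge0$, preserve $V_x$. Applying them to a generic vector and letting $s\to\infty$, we find a unit top eigenvector $w$ of $\gamma(x)$ in $V_x$. By (2.4), $w$ is not on the boundary. The cone has half-angle $\pi/4$, so $|\langle v,w\rangle|\ge\theta|v|$ on $V_x$ for some $\theta>0$.

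As $r\to\infty$, the propagator over $[x,x+s/r]$ tends to $e^{s\gamma(x)}$. Therefore
$$\liminf_{s\to\infty}\ \liminf_{r\to\infty}\ \frac1s\log\frac{|v(x+s/r)|}{|v(x)|}\ \ge\ \sigma_j(\gamma(x)).$$
The expression under the limits is uniformly bounded, and its integral over $[x_0,x_1]$ is $r^{-1}\log(|v(x_1)|/|v_0|)+O(s/r)$. Fatou's lemma gives equality in (2.3). ∎

**2.3 Corollary.** *Let $X$ be a principal orbit, or the set of Hermitian matrices with spectrum in an interval $[s_0,s_1]$, $s_0<s_1$. The unfolded curves form a dense $G_\delta$ in the space of measurable maps $\mathbb R\to X$ with the $L^1_{\rm loc}$ topology.*

PROOF. The regular elements form a dense path connected subset of $X$, so continuous curves of regular elements are dense. The functions $\int_{-N}^N\sigma_j(\gamma)-\tau_j(E_\gamma(-N,N))$ are non-negative and upper semicontinuous, so their common zero set is a $G_\delta$. ∎

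Put $\Omega=\mathbb R\times[0,\infty)$.

**2.4 Proposition.** *Let $Y:\Omega\to\mathfrak p$ be Lipschitz with $[Y_x,Y_t]=0$ almost everywhere. There is a unique $E:\Omega\to\mathcal L_G$ with $E(0,0)=e$ such that $E^{-1}dE=\lambda\,dY$ along every segment in $\Omega$.*

PROOF. Fix $\lambda\in\mathbb R$ and regard $G$ as a matrix group. Let $Y^\epsilon$ be a mollification of $Y$, using a kernel supported in $t<0$. Starting from $e$ at the origin, solve $E^\epsilon_t=\lambda E^\epsilon Y^\epsilon_t$ on $x=0$, and then $E^\epsilon_x=\lambda E^\epsilon Y^\epsilon_x$. The error $R=E^\epsilon_t-\lambda E^\epsilon Y^\epsilon_t$ vanishes on $x=0$ and satisfies
$$R_x=\lambda RY^\epsilon_x+\lambda^2E^\epsilon[Y^\epsilon_t,Y^\epsilon_x].$$
So $R$ is locally bounded, uniformly in $\epsilon$, and tends to zero in $L^1_{\rm loc}$. A subsequence of $E^\epsilon$ converges to a locally Lipschitz $E$ with $dE=\lambda E\,dY$ almost everywhere. On compact convex sets this gives
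$$E(p')-E(p)=\lambda E(p)(Y(p')-Y(p))+O(|p'-p|^2)$$
for all $p,p'$. Hence the equation holds along every segment. This determines $E$ and shows that $E(p)\in\mathcal L_G$. ∎

The next proposition says that a factorization without loss of type is rigid.

**2.5 Proposition.** *Let $c,c'\in C$, and let $T\in\mathcal L_G$ satisfy $\tau_j(T)=\langle\omega_j,c+c'\rangle$ for all $j$. Suppose that $A_1,A_2\in\mathcal L_G$ satisfy*
$$\tau_j(A_i)\le\langle\omega_j,c\rangle,\qquad\tau_j(A_i^{-1}T)\le\langle\omega_j,c'\rangle\qquad\text{for all }i,j.$$
*Then $A_1'(0)=A_2'(0)$.*

PROOF. On $G/K$ define $D(gK,g'K)\in C$ by $g^{-1}g'\in Ke^DK$. The Riemannian distance is $|D|$, and
$$D_j=\langle\omega_j,D\rangle=\log\|\rho_j(g^{-1}g')\|.$$
So $D_j$ satisfies the triangle inequality. It is convex along geodesics $ge^{s\xi}K$ in its first argument, by the three lines theorem.

Let $r\to\infty$ along a sequence given by Proposition 2.1(iii) for all $\rho_j(T)$ and $\rho_j(A_1^{-1}A_2)$. Put $o=K$, $p_i=A_i(r)K$ and $p=T(r)K$, and let $m$ be the midpoint of $p_1$ and $p_2$. Proposition 2.1(i) gives $D(o,p_i)\preceq rc$, so $|D(o,p_i)|\le r|c|$. Together with convexity, it also gives $D_j(m,p)\le r\langle\omega_j,c'\rangle$. Therefore
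$$D_j(o,m)\ge D_j(o,p)-D_j(m,p)\ge r\langle\omega_j,c\rangle-o(r).$$
Since $c$ is a non-negative combination of the $\omega_j$, we get $|D(o,m)|\ge r|c|-o(r)$. The space $G/K$ has non-positive curvature, so
$$|D(p_1,p_2)|^2\le2|D(o,p_1)|^2+2|D(o,p_2)|^2-4|D(o,m)|^2\le o(r^2).$$
Thus $\tau_j(A_1^{-1}A_2)=0$ for all $j$. Proposition 2.1(ii) gives $A_2'(0)-A_1'(0)\preceq0$, so this vector is zero. ∎

## 3. Weak solutions and entropies

In both cases $F=\nabla f$ with $f$ invariant. In the matrix case $f$ is the trace of a primitive of $h$. The map $F$ is equivariant and preserves $\mathfrak a$, so $[\xi,F(\xi)]=0$.

All our statements concern uniformly bounded families of curves. In the matrix case we may therefore change $h$ outside a large interval to make $h'$ bounded, keeping $h$ convex if it was convex. In the orbit case we multiply $f$ by a radial cutoff equal to one near $M$. After rescaling $t$, *we assume that $F$ has Lipschitz constant at most $1/2$.*

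Put
$$F_\pm(\xi)=\tfrac12(\xi\pm F(\xi)),\qquad y=x-t,\quad z=x+t.$$
The maps $F_\pm$ are diffeomorphisms of $\mathfrak p$. Equivariance under the reflection in a root $\alpha$ gives $|\alpha(F(\mu))|\le\frac12|\alpha(\mu)|$ on $\mathfrak a$. Hence
$$F_\pm(C)\subset C,\qquad F_\pm(\xi)^+=F_\pm(\xi^+). \tag{3.1}$$

A bounded map $\gamma:\Omega\to\mathfrak p$ is a *weak solution* of (1.1) with initial curve $\gamma_0$ if there is a Lipschitz map $Y$, its potential, with
$$dY=\gamma\,dx+F(\gamma)\,dt=F_-(\gamma)\,dy+F_+(\gamma)\,dz,\qquad Y(x,0)=\int_0^x\gamma_0.$$
This is equivalent to the usual distributional definition. We set $\gamma(\cdot,t)=Y_x(\cdot,t)$ for every $t$, which makes $\gamma$ weakly continuous in time. Its frame is given by Proposition 2.4.

We say that $\eta_t\le q_x$ *with initial value* $\eta_0$ if
$$\iint_\Omega(\eta\psi_t-q\psi_x)\,dx\,dt+\int\eta_0\,\psi(x,0)\,dx\ge0 \tag{3.2}$$
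for all smooth $\psi\ge0$ with compact support in $\Omega$.

We use the following pairs of functions of $\xi\in\mathfrak p$, where $\mu=\xi^+$:
$$\eta=\langle\omega_j,\mu\rangle,\qquad q=\langle\omega_j,F(\mu)\rangle, \tag{3.3}$$
$$\eta=\tfrac12|\mu|^2,\qquad q=\langle\mu,F(\mu)\rangle-f(\mu). \tag{3.4}$$
In the matrix case both belong to the family
$$\eta=\sum_i\varphi_i(\mu_i),\qquad q=\sum_i\chi_i(\mu_i), \tag{3.5}$$
where the $\varphi_i$ are convex, $\varphi_1'\ge\dots\ge\varphi_n'$, and $\chi_i'=\varphi_i'h'$. This family contains $\operatorname{tr}\varphi(\xi)$ for every convex $\varphi$.

An *entropy solution* of (1.2) is a weak solution such that $\eta(\gamma)_t\le q(\gamma)_x$, with initial value $\eta(\gamma_0)$, for all pairs (3.5). For a solution with values in one orbit, all these functions are constant and the inequalities are automatic.

Write $\eta_\pm=\frac12(\eta\pm q)$.

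**3.1 Proposition.** *For each pair (3.3) or (3.5) and each $\xi_0\in\mathfrak p$, there is $\ell\in\mathfrak p$ such that both functions $\eta_\pm(\xi)-\langle\ell,F_\pm(\xi)\rangle$ attain their minimum at $\xi_0$.*

PROOF. Write $\xi_0=k\cdot\mu^0$ with $\mu^0\in C$. For (3.3) let $\omega=\omega_j$. For (3.5) let $\omega=\operatorname{diag}(\varphi_i'(\mu_i^0))$, using right derivatives. In either case $\omega\in C$. Put $\ell=k\cdot\omega$. By (2.1) and (3.1),
$$\eta_\pm(\xi)-\langle\ell,F_\pm(\xi)\rangle\ge\eta_\pm(\mu)-\langle\omega,F_\pm(\mu)\rangle,$$
with equality at $\xi_0$. For (3.3) the right side is zero. For (3.5) it is a sum of functions of the single variables $\mu_i$, with derivatives
$$\tfrac12\big(\varphi_i'(\mu_i)-\varphi_i'(\mu_i^0)\big)\big(1\pm h'(\mu_i)\big).$$
So it is minimal at $\mu^0$. ∎

**3.2 Corollary.** *For a pair (3.5), the functions $\eta$ and $N_\pm=\eta_\pm\circ F_\pm^{-1}$ are convex and invariant, and*
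$$\eta(\xi+\zeta)\le N_-(\xi)+N_+(\zeta). \tag{3.6}$$
*For the pair (3.4), equality implies $\xi=F_-(\xi+\zeta)$ and $\zeta=F_+(\xi+\zeta)$.*

PROOF. Proposition 3.1 gives a supporting affine function for $N_\pm$ and for $\eta=\eta_-+\eta_+$ at every point. Adding its two inequalities with $\xi_0=\xi+\zeta$ gives (3.6). For (3.4) we have $\nabla N_\pm=F_\pm^{-1}$. If equality holds, then $(\xi,\zeta)$ minimizes the right side among pairs with the same sum, so $F_-^{-1}(\xi)=F_+^{-1}(\zeta)$. ∎

**3.3 Proposition.** *For $0<\epsilon\le1$ and bounded $\gamma_0$, the equation*
$$\gamma_t=(F(\gamma))_x+\epsilon\gamma_{xx} \tag{3.7}$$
*has a global solution. It satisfies $\eta(\gamma)_t\le q(\gamma)_x+\epsilon\,\eta(\gamma)_{xx}$, with initial value $\eta(\gamma_0)$, for the pairs (3.3)–(3.5). The norms of $\gamma$ in $L^\infty$ and of $\sqrt\epsilon\,\gamma_x$ in $L^2_{\rm loc}(\Omega)$ are bounded in terms of $F$ and $\sup|\gamma_0|$.*

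PROOF. Since $F$ is smooth and globally Lipschitz, Duhamel's formula gives a global solution. It is bounded for bounded times, smooth for $t>0$, and tends to $\gamma_0$ in $L^1_{\rm loc}$. For (3.4), a direct computation gives
$$\eta_t=q_x+\epsilon\eta_{xx}-\epsilon|\gamma_x|^2. \tag{3.8}$$

For the other pairs, take a point where $\eta(\gamma)$ and $q(\gamma)$ are differentiable, and apply Proposition 3.1 to the value of $\gamma$ there. We get $d\eta(\gamma)=\langle\ell,d\gamma\rangle$ and $dq(\gamma)=\langle\ell,dF(\gamma)\rangle$. So $\eta_t-q_x=\epsilon\langle\ell,\gamma_{xx}\rangle$ almost everywhere. Since $\ell$ is a subgradient of $\eta$, it is locally bounded, and second differences of $\eta(\gamma)$ dominate those of $\langle\ell,\gamma\rangle$. Hence $\langle\ell,\gamma_{xx}\rangle\le\eta(\gamma)_{xx}$ as distributions.

Testing with $e^{-\sqrt{1+x^2}}$ and using Gronwall's inequality proves the following fact, for $\epsilon\ge0$ and functions that are bounded for bounded times:
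$$\text{if }|q|\le\eta\text{ and }\eta_t\le q_x+\epsilon\eta_{xx}\text{ with initial value }0,\text{ then }\eta=0. \tag{3.9}$$
In the matrix case apply this to $\operatorname{tr}(\gamma-s_1)_+$ and $\operatorname{tr}(s_0-\gamma)_+$, where $s_0\le\gamma_0\le s_1$. In the orbit case apply it to $\eta=(|\gamma|-R)_+^3$ and $q=0$, where the ball of radius $R$ contains the data and the support of $f$. This bounds $\gamma$, and then (3.8) bounds $\sqrt\epsilon\,\gamma_x$. ∎

## 4. Viscosity frames and global existence

This section concerns the matrix case. Let $\mathcal O=\{\phi\in\mathbb K:\tau(\phi)\le0\}$, and let $H^2$ now denote the $\mathbb C^n$-valued Hardy space.

**4.1 Proposition.** *Let $g\in GL(n,\mathbb K)$.*

*(i) $g=m_1e^{\lambda c}m_2$ with $m_1,m_2\in GL(n,\mathcal O)$ and $c\in C$. The vector $c=c(g)$ is determined by $\langle\omega_j,c\rangle=\tau(\rho_j(g))$.*

*(ii) $g=Em$ with unique $E\in\mathcal L$ and $m\in GL(n,\mathcal O)$.*

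PROOF. (i) Use Gaussian elimination, always pivoting on an entry of maximal type. All multipliers lie in $\mathcal O$, and each resulting diagonal entry is $e^{\lambda c_i}$ times a unit. Multiplication by $GL(n,\mathcal O)$ does not change $\tau(\rho_j(g))$.

(ii) Let $W$ be a closed subspace of $L^2(i\mathbb R,\mathbb C^n)$ that is invariant under $e^{-s\lambda}$ for $s\ge0$ and satisfies
$$e^{-R\lambda}H^2\subset W\subset e^{R\lambda}H^2. \tag{4.1}$$
We claim that $W=EH^2$ with $E\in\mathcal L$. By the Beurling–Lax theorem [L], $W$ is the image of a vector valued Hardy space under a matrix $E$ such that $e^{-R\lambda}E$ is bounded, holomorphic, and isometric almost everywhere on $i\mathbb R$. The first inclusion in (4.1) shows that $E$ is square and that $e^{-R\lambda}E^{-1}$ is also bounded and holomorphic. The reflection $E(-\bar\lambda)=(E(\lambda)^*)^{-1}$ therefore extends $E$ to an entire function of exponential type. A constant unitary right factor makes $E(0)=I$. This proves the claim.

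Now take $R\ge\tau(g^{\pm1})$. Clearing denominators, we find $\phi\in H^\infty$ of type zero such that $\phi e^{-R\lambda}g^{\pm1}$ are bounded. Let
$$W=\{w\in e^{R\lambda}H^2:\tau(g^{-1}w)\le0\}.$$
This is the preimage of $e^{-R\lambda}H^2$ under the bounded operator $\phi e^{-R\lambda}g^{-1}$ on $e^{R\lambda}H^2$. So it is closed and invariant, and it satisfies (4.1). Write $W=EH^2$.

The columns of $E/(1+\lambda)$ and of $\phi g/(1+\lambda)$ lie in $W$. Hence $g^{-1}E$ and $E^{-1}g$ both have entries in $\mathcal O$. Finally, an element of $\mathcal L\cap GL(n,\mathcal O)$ is bounded on $\mathbb C$ and so equals $I$. ∎

By (i), subadditivity and (2.3), we have
$$c(gg')\preceq c(g)+c(g'),\qquad E'(0)\preceq c(E),\qquad c(E_\gamma(x_0,x_1))\preceq\int_{x_0}^{x_1}\gamma^+\,dx. \tag{4.2}$$
For $A,B\in\mathcal L$ put
$$\delta(A,B)=\tau(A^{-1}B),\qquad d(A,B)=\max(\delta(A,B),\delta(B,A))=\max_i|c_i(A^{-1}B)|.$$
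Both are left invariant and satisfy the triangle inequality. Note that $\delta(A,B)\le0$ exactly when $BH^2\subset AH^2$.

**4.2 Proposition.** *The space $(\mathcal L,d)$ is a complete metric space. If $E:\Omega\to\mathcal L$ is Lipschitz, then $Y=E'(0)$ is Lipschitz and $E^{-1}dE=\lambda\,dY$ along every segment.*

PROOF. If $d(I,A)\le\epsilon$, then $\|A(\lambda)\|\le e^{\epsilon|\lambda|}$. The Cauchy estimates give $A'(0)=O(\epsilon)$ and
$$A(\lambda)=I+\lambda A'(0)+O(\epsilon^2|\lambda|^2)\qquad(\epsilon|\lambda|\le1/2).$$
This proves the second assertion. It also shows that a Cauchy sequence converges locally uniformly to an element of $\mathcal L$. Lower semicontinuity of $\tau$ gives convergence in $d$. ∎

Consider the scalar equation
$$u_t=h(u_x). \tag{4.3}$$
Recall that a continuous $u$ is a *viscosity subsolution* if $\psi_t\le h(\psi_x)$ at every local maximum of $u-\psi$ in $t>0$, for all smooth $\psi$. Supersolutions satisfy the reverse inequality at local minima.

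We call a Lipschitz map $E:\Omega\to\mathcal L$ a *viscosity frame* if, for every $B\in\mathcal L$,

- $\delta(B,E(\cdot))$ is a subsolution of (4.3), and
- $-\delta(E(\cdot),B)$ is a supersolution of (4.3).

These functions have Lipschitz constants independent of $B$. So the definition uses $h$ only on a bounded interval, and is not affected by our normalization.

**4.3 Proposition.** *Let $w$ be Lipschitz on $\Omega\times\Omega$. Suppose that every $w(\cdot,p')$ is a subsolution and every $-w(p,\cdot)$ is a supersolution. If $w(p,p)\le0$ on $t=0$, then $w(p,p)\le0$ on $\Omega$.*

PROOF. Suppose $w(p_0,p_0)>0$, and choose $T$ greater than the time coordinate of $p_0$. For $p=(x,t)$ with $t<T$, consider
$$w(p,p')-\frac{|p-p'|^2}{2\epsilon}-\frac{\theta}{T-t}-\frac{\theta}{T^2}\sqrt{1+x^2}.$$
Fix $\theta>0$ so small that this is positive at $(p_0,p_0)$. The Lipschitz bound shows that the maximum is attained, and that $|p-p'|=O(\epsilon)$ there. For small $\epsilon$, both points lie in $t>0$, since otherwise $w(p,p')\le O(\epsilon)$. Write $(s,s')=(p-p')/\epsilon$. The two hypotheses give
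$$s'+\frac\theta{(T-t)^2}\le h\Big(s+\frac{\theta x}{T^2\sqrt{1+x^2}}\Big),\qquad s'\ge h(s).$$
This contradicts $|h'|\le1/2$. ∎

**4.4 Theorem.** *For every $\gamma_0\in L^\infty(\mathbb R,\mathcal H_n)$ there is a unique viscosity frame with $E(x,0)=E_{\gamma_0}(0,x)$.*

PROOF. Uniqueness follows from Proposition 4.3 applied to $w(p,p')=\delta(\tilde E(p'),E(p))$.

For existence we run the Lax–Friedrichs scheme in $\mathcal L$, on the grid of points $(i\epsilon,k\epsilon)$ with $i+k$ even and $k\ge0$. Start with $E^\epsilon(x,0)=E_{\gamma_0}(0,x)$. Given $E_\pm=E^\epsilon(x\pm\epsilon,t)$, use Proposition 4.1(i) to write
$$E_-^{-1}E_+=m_1e^{2\epsilon\lambda\mu}m_2,\qquad\mu=\mu(x,t)\in C.$$
Let $E_*=E^\epsilon(x,t+\epsilon)$ be the $\mathcal L$-factor of $E_-m_1e^{2\epsilon\lambda F_+(\mu)}$. By (3.1),
$$c(E_-^{-1}E_*)=2\epsilon F_+(\mu),\qquad c(E_*^{-1}E_+)=2\epsilon F_-(\mu). \tag{4.4}$$
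Two neighbors at time $t+\epsilon$ have a common parent, so (4.2) gives
$$\mu(x,t+\epsilon)\preceq F_-(\mu(x-\epsilon,t))+F_+(\mu(x+\epsilon,t)),\qquad\mu(x,0)\preceq\frac1{2\epsilon}\int_{x-\epsilon}^{x+\epsilon}\gamma_0^+. \tag{4.5}$$
The functions $s\pm h(s)$ are increasing. Hence if $s_0\le\gamma_0\le s_1$, all entries of every $\mu(x,t)$ lie in $[s_0,s_1]$. By (4.4), the maps $E^\epsilon$ are uniformly Lipschitz.

The scalar scheme
$$\Phi(u_-,u_+)=\frac{u_-+u_+}2+\epsilon h\Big(\frac{u_+-u_-}{2\epsilon}\Big)$$
is non-decreasing in both variables and commutes with adding a constant. Put $g=E_-m_1$. Modulo right multiplication by $GL(n,\mathcal O)$, the three frames $E_-,E_+,E_*$ equal $ge^{\lambda b}$ with
$$b=b^-=0,\qquad b=b^+=2\epsilon\mu,\qquad b=b^*=2\epsilon F_+(\mu).$$
Here $b_i^*=\Phi(b_i^-,b_i^+)$. For $B\in\mathcal L$, let $\alpha_i$ be the type of the $i$-th column of $B^{-1}g$, and $\beta_i$ the type of the $i$-th row of $g^{-1}B$. At each of the three frames,
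$$\delta(B,E)=\max_i(b_i+\alpha_i),\qquad-\delta(E,B)=\min_i(b_i-\beta_i).$$
So the first function satisfies $u_*\le\Phi(u_-,u_+)$, and the second satisfies $u_*\ge\Phi(u_-,u_+)$.

A locally uniform limit $u$ of grid functions satisfying the first inequality is a subsolution. Indeed, near a strict local maximum of $u-\psi$ there are grid maxima. At these, $\psi_*\le\Phi(\psi_-,\psi_+)$, and Taylor's formula gives $\psi_t\le h(\psi_x)$ in the limit. The same argument applies to supersolutions.

Extend $E^\epsilon$ to $\Omega$ by its value at a nearest grid point. Given any sequences $\epsilon,\epsilon'\to0$, a subsequence of $\delta(E^{\epsilon'}(p'),E^\epsilon(p))$ converges locally uniformly to a Lipschitz function $w$. It satisfies the hypotheses of Proposition 4.3, so $w(p,p)\le0$. Exchanging $\epsilon$ and $\epsilon'$ shows that $E^\epsilon$ is locally uniformly Cauchy in $(\mathcal L,d)$. Its limit is the required viscosity frame. ∎

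**4.5 Theorem.** *Let $h$ be smooth and $\gamma_0\in L^\infty(\mathbb R,\mathcal H_n)$. Let $E$ be the viscosity frame of $\gamma_0$, and put $Y=E'(0)$ and $S_t\gamma_0=Y_x(\cdot,t)$. Then:*

*(i) $\gamma(\cdot,t)=S_t\gamma_0$ is a global entropy solution of (1.2), and $E$ is its frame.*

*(ii) $S_{t+t'}=S_tS_{t'}$, and $t\mapsto S_t\gamma_0$ is right continuous in $L^1_{\rm loc}$.*

*(iii) If $s_0\le\gamma_0\le s_1$, then $s_0\le S_t\gamma_0\le s_1$. If $\gamma_0$ is real symmetric, so is $S_t\gamma_0$.*

PROOF. By Proposition 4.2, $E(0,t')^{-1}E(x,t'+t)$ is the viscosity frame of $S_{t'}\gamma_0$. This proves the semigroup law. By (4.2), the horizontal difference quotients of $Y^\epsilon=(E^\epsilon)'(0)$ are $\preceq\mu$, which gives the bounds in (iii). The involution $E(\lambda)\mapsto\overline{E(\bar\lambda)}$ preserves $\delta$, so uniqueness gives the rest of (iii).

Fix a pair (3.5). Orient the edges of the triangulated grid from left to right. An edge from $A$ to $B$ receives the weight
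$$2\epsilon\,N\big(c(A^{-1}B)/2\epsilon\big),$$
where $N=\eta$ for horizontal edges, $N=N_+$ for rising edges, and $N=N_-$ for falling edges.

In a small triangle with its apex up, the weight of the base equals the sum of the other two weights, by (4.4). In a small triangle with its apex down, the weight of the top is at most the sum of the other two, by (4.5) and (3.6). Summing over a grid trapezoid based on $t=0$, we see that its three upper sides weigh no more than its base. By (4.5) and Jensen's inequality, the base weighs at most $\int\eta(\gamma_0)\,dx$.

By (4.2), a weight does not increase when $c(A^{-1}B)$ is replaced by the increment of $Y^\epsilon$. Let $\epsilon\to0$ and use the weak lower semicontinuity of convex integrals. For every trapezoid with sides of slope $\pm1$ we get
$$\int_{\rm left}N_+(Y_z)\,dz+\int_{\rm top}\eta(Y_x)\,dx+\int_{\rm right}N_-(Y_y)\,dy\le\int_{\rm base}\eta(Y_x)\,dx, \tag{4.6}$$
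where each derivative is taken along its side. By the semigroup law, the base may lie at any time.

Apply (4.6) to the triangle with base $[x-s,x+s]\times\{t\}$. Multiply by a test function $\psi(x,t)\ge0$ supported in $t>0$, integrate, and expand in $s$. Writing $N_+,N_-,\eta$ for $N_+(Y_z),N_-(Y_y),\eta(Y_x)$, we obtain
$$2s\iint(N_++N_--\eta)\psi+s^2\iint\big[(N_+-N_-)\psi_x-(N_++N_-)\psi_t\big]\le O(s^3). \tag{4.7}$$
The first order term gives $N_+(Y_z)+N_-(Y_y)\le\eta(Y_y+Y_z)$ almost everywhere. For the pair (3.4), Corollary 3.2 now yields $Y_z=F_+(Y_x)$ and $Y_y=F_-(Y_x)$. Thus $Y_t=h(Y_x)$, and $\gamma$ is a weak solution.

It follows that, for every pair, $N_++N_-=\eta(\gamma)$ and $N_+-N_-=q(\gamma)$. So the first order term of (4.7) vanishes, and the second order term gives the entropy inequality in $t>0$.

Finally, (4.6) for the pair (3.4) gives $\int_I|S_t\gamma_0|^2\le\int_I|\gamma_0|^2+O(t)$ on every bounded interval $I$. Together with weak continuity, this proves strong right continuity. Hence the entropy inequalities hold with the correct initial values. ∎

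The order on Hermitian matrices is not a lattice order, so a family of potentials need not have a greatest lower bound. For convex $h$, the potentials of weak solutions nevertheless have a least element.

**4.6 Theorem.** *Let $h$ be convex and $s_0\le\gamma_0\le s_1$. Let $E$ and $Y$ be as in Theorem 4.5.*

*(i) If $\tilde Y$ is the potential of any bounded weak solution with initial curve $\gamma_0$, then $\tilde Y-Y$ is positive semidefinite everywhere.*

*(ii) $E(x,t)H^2$ is the closed linear span of the spaces*
$$e^{\lambda t(h(s)-sh'(s))}\,E(x+th'(s),0)\,H^2,\qquad s_0\le s\le s_1.$$

PROOF. Convexity gives $h'(s)\tilde Y_x-\tilde Y_t\le(sh'(s)-h(s))I$ almost everywhere. By continuity of $\tilde Y$, this bound holds along every segment from $p=(x,t)$ to $p_r=(x+rh'(s),t-r)$. So by (2.3), the frame $\tilde E$, which is Lipschitz for $d$, satisfies
$$\delta(\tilde E(p),\tilde E(p_r))\le r(sh'(s)-h(s)). \tag{4.8}$$
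Hence $u=-\delta(\tilde E(\cdot),B)$ satisfies $u(p)\ge u(p_r)+r(h(s)-sh'(s))$. At a local minimum of $u-\psi$, this gives $\psi_t-h'(s)\psi_x\ge h(s)-sh'(s)$. Taking $s=\psi_x$ shows that $u$ is a supersolution. Proposition 4.3 gives $\delta(\tilde E(p),E(p))\le0$, and Proposition 2.1(ii) gives (i).

By (4.8) for $E$, the span in (ii) is contained in $E(x,t)H^2$. It therefore satisfies (4.1) and equals $BH^2$ for some $B\in\mathcal L$. The subsolution $u=\delta(B,E(\cdot))$ has initial slopes in $[s_0,s_1]$. Comparison with the scalar Hopf–Lax solution gives
$$u(x,t)\le\sup_{s_0\le s\le s_1}\big[u(x+th'(s),0)+t(h(s)-sh'(s))\big]\le0.$$
Thus $E(x,t)H^2\subset BH^2$. ∎

## 5. Uniqueness and stability

We return to both cases. The inequalities for the pairs (3.3) say that the lengths $\int\sigma_j(\gamma)\,dx$ cannot increase. For unfolded data, (2.3) shows that they cannot decrease either.

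**5.1 Proposition.** *Let $\gamma_0$ be unfolded. Let $Y:\Omega\to\mathfrak p$ be Lipschitz, with $Y(x,0)=\int_0^x\gamma_0$ and $[Y_x,Y_t]=0$. Let $P,Q:\Omega\to C$ be bounded and measurable. Suppose that $Y_y\preceq P$ and $Y_z\preceq Q$ almost everywhere, and that for each $j$*
$$\langle\omega_j,P+Q\rangle_t\le\langle\omega_j,Q-P\rangle_x\quad\text{with initial value }\sigma_j(\gamma_0). \tag{5.1}$$
*Then:*

*(i) Equality holds in (5.1), and $(Y_y)^+=P$, $(Y_z)^+=Q$.*

*(ii) $Y$ is determined by $\gamma_0$, $P$ and $Q$.*

*(iii) Let $dZ=P\,dy+Q\,dz$. For every $t$, the curve $Y_x(\cdot,t)$ is unfolded and $Y_x(\cdot,t)^+=Z_x(\cdot,t)$.*

PROOF. Let $E$ be the frame of $Y$. For $p=(x,t)$, let $\Delta(p)$ be the closed triangle with vertices $p$ and $p_\pm=(x\pm t,0)$. Put
$$c=\int_{[p_-,p]}Q\,dz\in C,\qquad c'=\int_{[p,p_+]}P\,dy\in C.$$
For the inequality (5.1), the left side of (3.2) defines a non-negative Radon measure $\nu_j$ on $\Omega$. Testing it against smooth averages of the indicator functions of the triangles gives, for almost every $p$,
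$$\langle\omega_j,c+c'\rangle=\int_{x-t}^{x+t}\sigma_j(\gamma_0)-\nu_j(\Delta(p)).$$
On the other hand, $\gamma_0$ is unfolded. So (2.3) gives, for almost every $p$,
$$\begin{aligned}\int_{x-t}^{x+t}\sigma_j(\gamma_0)&=\tau_j\big(E(p_-)^{-1}E(p_+)\big)\\&\le\tau_j\big(E(p_-)^{-1}E(p)\big)+\tau_j\big(E(p)^{-1}E(p_+)\big)\\&\le\int_{[p_-,p]}\sigma_j(Y_z)\,dz+\int_{[p,p_+]}\sigma_j(Y_y)\,dy\ \le\ \langle\omega_j,c+c'\rangle.\end{aligned} \tag{5.2}$$
Hence $\nu_j=0$ and all these inequalities are equalities. This proves (i).

The element $T=E(p_-)^{-1}E(p_+)$ depends only on $\gamma_0$. Proposition 2.5, applied to $A=E(p_-)^{-1}E(p)$, shows that $A'(0)=Y(p)-Y(p_-)$ is determined by $T$, $c$ and $c'$. This proves (ii).

By (i), $Z$ exists and $Z_x(\cdot,0)=\gamma_0^+$. Convexity gives $\sigma_j(Y_x)\le\langle\omega_j,Z_x\rangle$ almost everywhere. By Fubini's theorem and continuity, the increments of $Y$ and $Z$ along every segment in the positive $x$, $y$ or $z$ direction satisfy the same inequality. So do their derivatives along such a segment. Repeat (5.2) along the three upper sides of a trapezoid based on $t=0$. Again all inequalities are equalities, and those for the top side give (iii). ∎

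We also need DiPerna's uniqueness theorem [D2], in the form given in [EGH]. *Suppose that a Young measure on $\Omega$ with values in a bounded interval satisfies, after averaging, the inequalities*
$$|\mu-s|_t\le\big(\operatorname{sign}(\mu-s)(h(\mu)-h(s))\big)_x$$
*with initial values $|\mu_0-s|$, for all $s\in\mathbb R$ and some $\mu_0\in L^\infty$. Then it is the Dirac mass at the Kruzhkov solution with initial value $\mu_0$.*

**5.2 Proposition.** *Let $\gamma_0$ be unfolded, with values in $M$ in the orbit case. Let $\gamma^k$ be uniformly bounded solutions of (3.7), with $0\le\epsilon_k\to0$ and initial curves tending to $\gamma_0$ in $L^1_{\rm loc}$. When $\epsilon_k=0$, assume that $\gamma^k$ is an entropy solution of (1.2) or a weak solution of (1.3). Then $\gamma^k$ converges in $L^1_{\rm loc}(\Omega)$ to a limit $\gamma$ that depends only on $\gamma_0$. In the matrix case each ordered eigenvalue of $\gamma$ is a Kruzhkov solution. In the orbit case $\gamma$ takes values in $M$.*

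PROOF. Pass to a subsequence that generates a Young measure, and denote averages by a bar. Put $\mu=\xi^+$ as before. The weak limits define a Lipschitz map $Y$ by
$$dY=\bar\xi\,dx+\overline{F(\xi)}\,dt,\qquad Y(x,0)=\int_0^x\gamma_0.$$
By Proposition 3.3, $\epsilon_k\gamma_x^k\to0$ in $L^2_{\rm loc}$. So the closed forms
$$dY^k=\gamma^k\,dx+(F(\gamma^k)+\epsilon_k\gamma_x^k)\,dt$$
converge weakly to $dY$, and $[Y_x^k,Y_t^k]=[\gamma^k,\epsilon_k\gamma_x^k]\to0$. The components of this bracket are linear combinations of Jacobian determinants, which are weakly continuous [M]. Hence $[Y_x,Y_t]=0$.

Put $P=\overline{F_-(\mu)}$ and $Q=\overline{F_+(\mu)}$. By (3.1) and Jensen's inequality, these take values in $C$ and satisfy $Y_y\preceq P$, $Y_z\preceq Q$. The inequalities for the pairs (3.3) pass to the limit and give (5.1). So Proposition 5.1(i) yields
$$\bar\mu_t=\big(\overline{F(\mu)}\big)_x\quad\text{with initial value }\gamma_0^+. \tag{5.3}$$

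We claim that $(\gamma^k)^+$ converges strongly to a limit determined by $\gamma_0$. In the matrix case, the entropy
$$\mu_1+\dots+\mu_{i-1}+(\mu_i-s)_+$$
belongs to (3.5). Subtracting (5.3) for the first $i-1$ eigenvalues gives the averaged entropy inequality for $(\mu_i-s)_+$. Using (5.3) for $\mu_i$, we get the one for $|\mu_i-s|$. DiPerna's theorem proves the claim.

In the orbit case, take $a\in C$. Subtract the inner product of (5.3) with $a$ from the averaged inequality for (3.4). The result is
$$\big(\overline{\tfrac12|\mu-a|^2}\big)_t\le\big(\overline{\langle\mu-a,F(\mu)\rangle-f(\mu)+f(a)}\big)_x,$$
with initial value zero. The flux is bounded in absolute value by the density, so (3.9) gives $(\gamma^k)^+\to a$. This proves the claim.

By the claim and Proposition 5.1(i),
$$|F_-(\gamma^k)|\to|P|=|Y_y|,\qquad|F_+(\gamma^k)|\to|Q|=|Y_z|$$
in $L^2_{\rm loc}$. Since $Y_y$ and $Y_z$ are the weak limits of $F_-(\gamma^k)$ and $F_+(\gamma^k)$, both sequences converge strongly. So does their sum $\gamma^k$. By Proposition 5.1(ii), the limit depends only on $\gamma_0$, and therefore the whole sequence converges. ∎

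**5.3 Theorem.** *Let $h$ be smooth and let $\gamma_0\in L^\infty(\mathbb R,\mathcal H_n)$ be unfolded. Then:*

*(i) $\gamma(\cdot,t)=S_t\gamma_0$ is the only entropy solution of (1.2). Its ordered eigenvalues are Kruzhkov solutions of the scalar law.*

*(ii) Every $S_t\gamma_0$ is unfolded, and $t\mapsto S_t\gamma_0$ is continuous in $L^1_{\rm loc}$.*

*(iii) Uniformly bounded entropy solutions whose initial curves tend to $\gamma_0$ in $L^1_{\rm loc}$ converge to $\gamma$ in $L^1_{\rm loc}(\Omega)$.*

*(iv) The solutions of $\gamma_t=(h(\gamma))_x+\epsilon\gamma_{xx}$ with initial curve $\gamma_0$ converge to $\gamma$ in $L^1_{\rm loc}(\Omega)$ as $\epsilon\to0$.*

PROOF. Statements (i), (iii) and (iv) follow from Theorem 4.5 and Proposition 5.2, using constant sequences for (i). By Proposition 5.1(iii), every $S_t\gamma_0$ is unfolded and its eigenvalues are the Kruzhkov solutions at time $t$. These are continuous in $L^1_{\rm loc}$. So $S_t\gamma_0$ is weakly continuous with continuous local $L^2$ norms, which gives (ii).∎

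**5.4 Theorem.** *Let $M$ be a principal orbit of the isotropy representation of a symmetric space, and let $\gamma_0:\mathbb R\to M$ be unfolded. Then:*

*(i) The Ferapontov flow (1.3) has exactly one weak solution $\gamma:\mathbb R^2\to M$ with initial curve $\gamma_0$. Every $\gamma(\cdot,t)$ is an unfolded curve on $M$.*

*(ii) If $\gamma^k$ are weak solutions of (1.3), $\gamma^k(\cdot,0)\to\gamma_0$ in $L^1_{\rm loc}$ and $t_k\to t$, then $\gamma^k(\cdot,t_k)\to\gamma(\cdot,t)$ in $L^1_{\rm loc}$.*

*(iii) The flow is a continuous action of $\mathbb R$ on the space of unfolded curves on $M$.*

PROOF. For $t\ge0$, Propositions 3.3 and 5.2 give existence and uniqueness, and Proposition 5.1(iii) gives the assertion about $\gamma(\cdot,t)$. For $t\le0$, replace $f$ by $-f$. The two potentials agree at $t=0$, so they define a weak solution on $\mathbb R^2$.

In (ii), the potentials converge locally uniformly by Proposition 5.2. Hence $\gamma^k(\cdot,t_k)$ converges weakly to $\gamma(\cdot,t)$. Since $|\gamma^k(\cdot,t_k)|\le|a|=|\gamma(\cdot,t)|$, the convergence is strong. Statement (iii) follows from (i) and (ii). ∎

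We end with two examples showing that a hypothesis on $\gamma_0$ is needed.

**5.5 Example** (cf. [P1]). Let $h(s)=s^2$ and $\gamma_0=\operatorname{sign}(x)\operatorname{diag}(1,-1)$. Since $\gamma_0^2=I$ and the spectrum is constant, $\gamma_0$ is a stationary entropy solution. Its potential at $(0,t)$ is $tI$.

Solving the scalar law for each diagonal entry gives a weak solution whose potential at $(0,t)$ is $\operatorname{diag}(t,0)$. By Theorem 4.6, $S_t\gamma_0$ is therefore not the stationary solution. So $\gamma_0$ has at least two entropy solutions, and the viscosity frame selects one of them.

**5.6 Example.** Let $M$ be the orbit of real symmetric $3\times3$ matrices with eigenvalues $1,0,-1$. On $M$, the equation $\gamma_t=(\gamma^2)_x$ is the Ferapontov flow for $SU(3)/SO(3)$. It is a non-diagonalizable, strictly hyperbolic system with three unknowns. By Proposition 2.2 and Theorem 5.4, it is globally well posed for all measurable curves within a fixed uniform distance of a continuous curve on $M$.

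Now let $\pi_0$ be the orthogonal projection onto the third axis. Let $\pi(s)$ be any measurable family of orthogonal projections onto lines perpendicular to that axis, constant for $s\le0$. Put
$$\gamma(x,t)=\operatorname{sign}(x)\big(\pi_0-\pi(t-|x|)\big).$$
Then $\gamma$ takes values in $M$ and $\gamma^2=\pi_0+\pi(t-|x|)$, so $\gamma_t=(\gamma^2)_x$ in the sense of distributions. All these solutions have the same initial curve. Thus a single folded jump can emit an arbitrary signal.
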